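\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EG}{\mathcal{EG}}
\newcommand{\DG}{\mathcal{DG}}
\newcommand{\EDG}{\mathcal{EDG}}
\newcommand{\dE}{d_{\mathcal{E}}}
\DeclareMathOperator{\asdim}{asdim}

\begin{document}
\title{Asymptotic dimension and bounded penetration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Hamenst\"adt's bound for the
asymptotic dimension of a relatively hyperbolic graph in terms of
its electrification and its peripheral subgraphs. The required cover
is written down directly. The argument makes no use of hyperbolicity,
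and it lowers the bound by one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$R$-multiplicity} of a cover of a metric space $X$ is the
largest number of its members which meet one closed ball of radius
$R$. The \emph{asymptotic dimension} $\asdim(X)$ is at most $n$ if for
each $R>0$ there are a number $D$ and a cover of $X$ of $R$-multiplicity at
most $n+1$ by sets of diameter at most $D$. For a family of spaces,
the bound is said to hold \emph{uniformly} if for each $R$ a single
$D$ serves the whole family.

This note concerns a connected graph $\G$, possibly locally infinite,
with a family $\mathcal{H}=\{H_c\mid c\in\mathcal{C}\}$ of connected
subgraphs. Attaching a cone to the vertex set of each $H_c$ produces
the \emph{electrification} $\EG$. One calls $\G$ \emph{hyperbolic
relative to $\mathcal{H}$} if $\EG$ is hyperbolic and $\mathcal{H}$
has the \emph{bounded penetration property}, which goes back to Farb
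\cite{F98} and is recalled in Section \ref{main}. For a hyperbolic
graph $\G$ of this kind with $\asdim(H_c)\leq n$ uniformly,
Hamenst\"adt \cite[Theorem 1]{H18} proved that
$\asdim(\G)\leq\asdim(\EG)+n+1$. Our purpose is to give a direct proof
of this result, in the following stronger form.

\begin{theo}\label{thm1}
Let $\G$ be a connected graph and let
$\mathcal{H}=\{H_c\mid c\in\mathcal{C}\}$ be a family of connected
subgraphs with the bounded penetration property. If
$\asdim(H_c)\leq n$ uniformly, then
\[\asdim(\G)\leq\asdim(\EG)+n.\]
\end{theo}

Earlier estimates of this type follow one of two routes. The proof
in \cite{H18} verifies the projection axioms of Bestvina, Bromberg and
Fujiwara \cite{BBF15} and embeds $\G$ quasi-isometrically into the
product of $\EG$ with a quasi-tree of metric spaces. It relies on the
distance formula and the dimension bound for this quasi-tree, on the
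description of quasi-geodesics of $\G$ in \cite{H16}, and on the
product theorem for asymptotic dimension. For relatively hyperbolic
groups, such embeddings are due to Mackay and Sisto \cite{MaS13} and
to Hume \cite{Hu17}. The other route is that of Osin \cite{O05},
developed further by Behrstock, Hagen and Sisto \cite{BHS17}. It
bounds the dimension of the preimages of balls of $\EG$, using
induction on the radius and a union theorem, and then applies a
fibering theorem. With the Hurewicz theorem of Bell and Dranishnikov
\cite{BD06} in the last step, this already gives the bound of Theorem
\ref{thm1} for relatively hyperbolic groups.

The proof below starts from the definitions and uses none of these
results. A geodesic spanning tree of $\EG$ defines projections
$\G\to H_c$, along which we pull back partitions of the graphs $H_c$.
The main observation is that a ball in $\G$ is split by at most one of
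the pulled back partitions. Their common refinement therefore still
has multiplicity at most $n+1$. Each vertex then chooses between this
refinement and a partition of $\EG$ by comparing two numbers. Unlike
\cite{H18}, we do not obtain a quasi-isometric embedding into a product.

Several ingredients are familiar. Projections to peripheral subsets
and the associated distance estimates are standard in relative
hyperbolicity, see \cite{Si13}. Covers of tree-graded spaces were
assembled from covers of the pieces by Brodskiy and Higes \cite{BH09},
and geodesic spanning trees appear in Oyakawa's estimate for the
asymptotic dimension of extension graphs \cite{Oy24}.

Since asymptotic dimension is a quasi-isometry invariant, Theorem
\ref{thm1} can be iterated. The outcome applies in particular to the
\emph{tame hierarchies} of \cite{H18}.

\begin{cor}\label{chain}
Let $\G_1,\dots,\G_k$ be connected graphs. Suppose that for $i<k$ the
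graph $\G_{i+1}$ has a family of connected subgraphs with bounded
penetration and with $\asdim\leq n_i$ uniformly, whose electrification
is quasi-isometric to $\G_i$. Then
$\asdim(\G_k)\leq\asdim(\G_1)+n_1+\dots+n_{k-1}$.
\end{cor}

Section \ref{main} contains the entire proof of Theorem \ref{thm1}.
In Section \ref{disk} we recall how it leads, as in \cite{H18}, to a
quadratic bound for the disk graph of a handlebody.

\section{Asymptotic dimension of graphs with bounded
penetration}\label{main}

All edges have length one. We identify a graph with its vertex set,
which does not affect asymptotic dimension, and all paths are edge
paths. Let $\G$ be a connected graph and let
$\mathcal{H}=\{H_c\mid c\in\mathcal{C}\}$ be a family of non-empty
connected subgraphs. The electrification $\EG$ consists of $\G$, of
one \emph{cone vertex} $v_c$ for each $c$, and of an edge from $v_c$
to every vertex of $H_c$. We write $d$, $\dE$ and $d_c$ for the path
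metrics of $\G$, $\EG$ and $H_c$.

A path in $\EG$ with endpoints in $\G$ is \emph{efficient} if it
visits no cone vertex twice. If it visits $v_c$, then the vertices just
before and just after $v_c$ lie in $H_c$, and we call them its
\emph{entry} and its \emph{exit} at $v_c$. The \emph{bounded
penetration property} \cite[Definition 2.1]{H16} provides for each
$L>1$ a number $p(L)>0$ such that any two efficient
$L$-quasi-geodesics $\gamma,\gamma'$ in $\EG$ with the same endpoints
in $\G$ satisfy the following.

\begin{quote}
If $\gamma$ visits $v_c$, and its entry and exit there have
$d_c$-distance at least $p(L)$, then $\gamma'$ visits $v_c$ as well.
In this case the two entries have $d_c$-distance at most $p(L)$, and
so do the two exits.
\end{quote}

We only apply this to paths whose length exceeds the distance between
their endpoints by at most two. Such a path satisfies
$|s-t|-2\leq\dE(\gamma(s),\gamma(t))\leq|s-t|$ and so is a
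$2$-quasi-geodesic. Assume from now on that $\mathcal{H}$ has bounded
penetration, and put $p=p(2)$ and $K=2p$.

Fix a vertex $o\in\G$ and write $|u|=\dE(o,u)$. For each vertex
$u\neq o$ of $\EG$ choose a \emph{parent}, that is, a neighbor which
is closer to $o$. Following parents yields a geodesic $\gamma_u$ from
$o$ to $u$, and these geodesics form a tree:
\begin{equation}\label{tree}
\text{if $w$ lies on $\gamma_u$, then $\gamma_w$ is an initial segment
of $\gamma_u$.}
\end{equation}
Let $b_c\in H_c$ be the parent of $v_c$. Define
$\pi_c:\EG-\{v_c\}\to H_c$ by
\[\pi_c(u)=\begin{cases}
\text{the vertex following $v_c$ on $\gamma_u$}
 &\text{if $v_c$ lies on $\gamma_u$,}\\
b_c&\text{otherwise.}
\end{cases}\]
Bounded penetration is needed only for the next lemma.

\begin{lemma}\label{projection}
For every $c\in\mathcal{C}$ we have
\begin{enumerate}
\item[(a)] $d_c(\pi_c(u),\pi_c(w))\leq K$ for all adjacent vertices
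$u,w$ of $\EG-\{v_c\}$;
\item[(b)] $d_c(w,\pi_c(w))\leq K$ for all $w\in H_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cone vertices are not adjacent to each other, so in (a) we may assume
that $w\in\G$. In (b) put $u=v_c$. In both cases let $\eta$ be
$\gamma_u$ followed by the edge from $u$ to $w$. This path is
efficient and has length $|u|+1\leq|w|+2$. Let $e$ be its exit at
$v_c$, or $e=b_c$ if it avoids $v_c$. Then $e=\pi_c(u)$ in (a) and
$e=w$ in (b), so we have to show that $d_c(e,\pi_c(w))\leq 2p$.

This is clear if both $e$ and $\pi_c(w)$ are within distance $p$ of
$b_c$. Otherwise one of the paths $\eta,\gamma_w$ visits $v_c$ with
entry $b_c$ and with an exit at distance more than $p$ from $b_c$. By
bounded penetration, both paths visit $v_c$, and their exits $e$ and
$\pi_c(w)$ have distance at most $p$.
\end{proof}

As a consequence, distances in $\G$ are controlled by distances in
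$\EG$ and by the projections.

\begin{lemma}\label{distance}
Let $x,y\in\G$ be joined by a geodesic $\zeta$ in $\EG$ of length at
most $\ell$, and let $D\geq1$. If $d_c(\pi_c(x),\pi_c(y))\leq D$ for
every cone vertex $v_c$ on $\zeta$, then $d(x,y)\leq\ell(D+K\ell)$.
\end{lemma}
\begin{proof}
Let $z,z'$ be the entry and the exit of $\zeta$ at a cone vertex
$v_c$. The segments of $\zeta$ from $x$ to $z$ and from $z'$ to $y$
avoid $v_c$ and have total length at most $\ell-2$. Apply Lemma
\ref{projection} and the triangle inequality along the sequence
$z,\pi_c(z),\pi_c(x),\pi_c(y),\pi_c(z'),z'$ to get
\[d_c(z,z')\leq 2K+K(\ell-2)+D=D+K\ell.\]
Now replace each passage of $\zeta$ through a cone vertex $v_c$ by a
geodesic in $H_c$.
\end{proof}

We can now prove Theorem \ref{thm1}, which we restate.

\begin{theorem}\label{cover}
If $\mathcal{H}$ has bounded penetration, if $\asdim(\EG)\leq m$ and
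if $\asdim(H_c)\leq n$ uniformly, then $\asdim(\G)\leq m+n$.
\end{theorem}
\begin{proof}
Let $R>0$. Shrinking a cover to a partition increases neither
diameters nor multiplicity. As $\dE\leq d$ on $\G$, the hypotheses
therefore provide
\begin{itemize}
\item a partition $\mathcal{W}$ of $(\G,d)$ of $R$-multiplicity at
most $m+1$ whose members have uniformly bounded $\dE$-diameter;
\item partitions $\mathcal{U}_c$ of $(H_c,d_c)$ of $KR$-multiplicity
at most $n+1$ whose members have $d_c$-diameter bounded independently
of $c$.
\end{itemize}
Merge all members of $\mathcal{U}_c$ which meet the $2KR$-ball about
$b_c$ into a single member $O_c$. The listed properties are preserved.
Let $D\geq1$ be a common bound for all the above diameters after this
modification.

Let $\mathcal{P}$ be the partition of $\G$ in which $x$ and $y$ belong
to the same member if and only if for every $c$, the vertices
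$\pi_c(x)$ and $\pi_c(y)$ belong to the same member of
$\mathcal{U}_c$.

\smallskip\noindent
\emph{Step 1: The $R$-multiplicity of $\mathcal{P}$ is at most $n+1$.}

Let $B$ be an $R$-ball in $\G$. By Lemma \ref{projection}(a), the set
$\pi_c(B)$ lies in a $KR$-ball of $H_c$ and hence meets at most $n+1$
members of $\mathcal{U}_c$. Say that $c$ \emph{splits} $B$ if
$\pi_c(B)$ meets more than one. It suffices to show that at most one
index splits $B$.

If $c$ splits $B$ then $b_c\notin\pi_c(B)$, for otherwise
$\pi_c(B)\subset O_c$. Thus $v_c$ lies on $\gamma_x$ for every
$x\in B$. Suppose that two distinct indices $a,c$ split $B$, with
$v_a$ preceding $v_c$ on one of these geodesics. By \eqref{tree}, the
vertex $v_a$ lies on $\gamma_{v_c}$, which is an initial segment of
$\gamma_x$ for every $x\in B$. Then $\pi_a$ takes the constant value
$\pi_a(v_c)$ on $B$, a contradiction.

\smallskip\noindent
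\emph{Step 2: A partition $\mathcal{V}$ of $R$-multiplicity at most
$m+n+1$.}

We give each member of $\mathcal{P}$ and of $\mathcal{W}$ a
\emph{height}. Let $P\in\mathcal{P}$. If $\pi_c(P)\not\subset O_c$,
then $\pi_c(P)$ is disjoint from $O_c$, and so $v_c$ lies on
$\gamma_x$ for every $x\in P$. Let $t_P$ be the one of these cone
vertices which is farthest from $o$, or $t_P=o$ if there is none, and
put $h(P)=|t_P|$. Then
\begin{equation}\label{heightP}
\dE(x,t_P)=|x|-h(P)\ \text{ for }x\in P,\qquad
\pi_c(P)\subset O_c\ \text{ if }|v_c|>h(P).
\end{equation}
For $W\in\mathcal{W}$ put $h(W)=\min_{x\in W}|x|-D$, so that
\begin{equation}\label{heightW}
h(W)+D\leq|x|\leq h(W)+2D\quad\text{for }x\in W.
\end{equation}

A vertex $x\in\G$ lies in one set $P_x\in\mathcal{P}$ and in one set
$W_x\in\mathcal{W}$. Give it the label $P_x$ if $h(P_x)\geq h(W_x)$,
and the label $W_x$ otherwise. Let $\mathcal{V}$ be the partition of
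$\G$ into the fibers of this labeling
$\G\to\mathcal{P}\sqcup\mathcal{W}$.

An $R$-ball $B$ meets at most $n+1$ members of $\mathcal{P}$ and at
most $m+1$ members of $\mathcal{W}$. Among these, choose
$P\in\mathcal{P}$ and $W\in\mathcal{W}$ each of least height. If
$h(P)\geq h(W)$, then no vertex of $B$ has the label $W$. If
$h(P)<h(W)$, then no vertex of $B$ has the label $P$. Hence at most
$m+n+1$ labels occur on $B$.

\smallskip\noindent
\emph{Step 3: The members of $\mathcal{V}$ are uniformly bounded.}

Let $x,y$ have the same label, and join them by a geodesic $\zeta$ in
$\EG$.

Suppose that the label is $P\in\mathcal{P}$. By \eqref{heightP} and
\eqref{heightW},
\[\dE(x,t_P)=|x|-h(P)\leq|x|-h(W_x)\leq 2D,\]
and likewise for $y$. So $\zeta$ has length at most $4D$. Moreover,
$d_c(\pi_c(x),\pi_c(y))\leq D$ for all $c$ by the definition of
$\mathcal{P}$.

Suppose that the label is $W\in\mathcal{W}$. Then $\zeta$ has length
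at most $D$, and by \eqref{heightW} each cone vertex $v_c$ on $\zeta$
satisfies
\[|v_c|\geq|x|-D\geq h(W)>\max\{h(P_x),h(P_y)\}.\]
By \eqref{heightP}, both $\pi_c(x)$ and $\pi_c(y)$ lie in $O_c$, so
their $d_c$-distance is at most $D$.

In either case Lemma \ref{distance} applies with $\ell=4D$ and gives
$d(x,y)\leq4(4K+1)D^2$.
\end{proof}

\begin{remark}\label{uniform}
The diameter bound $4(4K+1)D^2$ involves nothing but $p(2)$ and $D$.
Thus Theorem \ref{cover} holds uniformly for any family of graphs
which satisfies its hypotheses uniformly.
\end{remark}

\begin{remark}
Lemma \ref{projection} shows that $d\leq d_c\leq Kd+2K$ on $H_c$. It
therefore makes no difference whether the hypothesis on $\asdim(H_c)$
refers to the path metric of $H_c$ or to the metric induced from $\G$.
\end{remark}

\section{An application to the disk graph}\label{disk}

Let $H$ be a handlebody of genus $g\geq2$. Its \emph{disk graph} $\DG$
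has the isotopy classes of essential disks as vertices, and adjacency
means disjointness. A connected essential subsurface
$X\subset\partial H$ is \emph{thick} if it meets every essential disk
and is filled by boundaries of disks. In the \emph{electrified disk
graph} $\EDG(X)$, the vertices are the disks with boundary in $X$, and
two of them are adjacent if some essential simple closed curve in $X$
misses both.

We follow the deduction in \cite[Section 3]{H18}. It rests on the
following results, which we quote without proof. All implicit constants
depend only on $g$, and the usual conventions apply to curve graphs of
low complexity.
\begin{enumerate}
\item[(i)] There are graphs
$\G_1=\EDG(\partial H),\G_2,\dots,\G_{3g-3}=\DG$ such that $\G_{i+1}$
is hyperbolic relative to a family of electrified disk graphs of thick
subsurfaces, with electrification quasi-isometric to $\G_i$
\cite{H16}.
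\item[(ii)] For thick $X$, the graph $\EDG(X)$ is hyperbolic relative
to subgraphs which are quasi-isometric to curve graphs of surfaces $F$
with $2\chi(F)=\chi(X)$ \cite[Section 4]{H16}. The electrification
embeds quasi-isometrically into the curve graph of $X$
\cite[Theorem 5.2]{H17}.
\item[(iii)] The curve graph of an orientable surface $S$ with
$\chi(S)<0$ has asymptotic dimension at most $2|\chi(S)|$
\cite[Corollary 1.1]{BB19}. The curve graph of a non-orientable surface
embeds quasi-isometrically into that of its orientation cover
\cite[Sections 6 and 16]{MS13}.
\end{enumerate}

\begin{corollary}\label{quadratic}
$\asdim(\DG)\leq(3g-3)(8g-8)$.
\end{corollary}
\begin{proof}
We have $|\chi(X)|\leq2g-2$, and only finitely many topological types
of surfaces occur in (ii). By (iii), their curve graphs have
$\asdim\leq4g-4$ uniformly. Theorem \ref{cover} and Remark
\ref{uniform} give $\asdim(\EDG(X))\leq8g-8$ uniformly in $X$. Now
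apply Corollary \ref{chain} to the chain in (i).
\end{proof}

\begin{remark}
Corollary \ref{quadratic} only recovers the quadratic growth. The
better bound $8g^2-6g-2$ is due to Fujiwara and Schleimer \cite{FS24}.
The arXiv version of \cite{H18} states the bound $(3g-3)(2g+2)$, which
we do not claim. It is derived there from the estimate $|\chi(X)|+3$
in Corollary 3.5, whereas the terms in the proof of that corollary add
up to $3|\chi(X)|+3$.
\end{remark}

\end{document}
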